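\documentclass[11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\hZ}{\widehat{\Z}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Jac}{J}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\inv}{inv}

\title{Derived equivalence for elliptic K3 surfaces and the Brauer--Manin obstruction}
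\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every prime $\ell$, the $\ell$-primary Brauer--Manin obstruction is a derived invariant of elliptic K3 surfaces over number fields. There is no condition on the Picard rank or on the reduction, and transcendental Brauer classes are included. The geometric reason is that two Fourier--Mukai partners, although they need not be Jacobians of each other, always have a common Jacobian of degree prime to $\ell$. If the content of the intersection form is a prime power, the two surfaces dominate each other over the ground field, and the question of Hassett and Tschinkel on existence and density of rational points has a positive answer.
\end{abstract}
\maketitle

\section{Introduction}

Derived equivalent K3 surfaces over a non-closed field have the same Galois representations, but in general there is no evident way to carry a point from one to the other. Hassett and Tschinkel \cite{HT17} asked how much arithmetic they share.

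\begin{question}\label{q}
Let $X$ and $Y$ be K3 surfaces which are derived equivalent over a field $k$. Does existence, or density, of rational points on $X$ imply the same for $Y$? Over a number field, is the Brauer--Manin formalism compatible with derived equivalence?
\end{question}

They showed that the index is a derived invariant, and they treated existence of points over $\R$ and, under strong assumptions on the reduction, over local fields. Finite fields were settled in \cite{LO15}. Existence of points is not preserved for twisted K3 surfaces \cite{ADPZ17}, nor for hyperk\"ahler fourfolds \cite{AAFH21}. In the latter example one partner has rational points, while the other has a $2$-primary Brauer--Manin obstruction.

For elliptic K3 surfaces, Hassett and Tschinkel suggested that every partner of $X$ might be a Jacobian $\Jac^a(X)$. Meinsma and Shinder \cite{MS24} decided this in geometric Picard rank two, where the intersection matrix is $\left(\begin{smallmatrix}2d&t\\t&0\end{smallmatrix}\right)$. If $\gcd(d,t)$ is a prime power the suggestion is correct, and they deduced invariance of the existence of points under a condition on automorphisms. Otherwise a very general $X$ has partners which are not Jacobians, and no arithmetic comparison was obtained for these.

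We treat all partners of all elliptic K3 surfaces. Throughout, $k$ is a subfield of $\CC$ with absolute Galois group $\Gamma$. A K3 surface $X$ over $k$ is \emph{elliptic} if it has a genus one fibration over $k$; no section is required. Put
\[
\Lambda_X=\Pic(\ol X)^\Gamma,\qquad m=\gcd\{D^2/2 : D\in\Lambda_X\}.
\]
In the setting of \cite{MS24} we have $m=\gcd(d,t)$. Fix a $k$-linear equivalence $\mathcal D^b(X)\simeq\mathcal D^b(Y)$, and let $(r,c,s)$ be the Mukai vector on $X$ which corresponds to a point of $Y$. We will see that
\[
m=m_+m_-,\qquad m_+=\gcd(m,r),\quad m_-=\gcd(m,s),
\]
with $m_+$ and $m_-$ coprime. Call a positive integer \emph{unmixed} if it is prime to at least one of $m_+$, $m_-$. Every prime power is unmixed. If $m$ is $1$ or a prime power, every integer is unmixed.

\begin{theorem}\label{thm:jac}
Let $X$ be an elliptic K3 surface over $k$, let $Y$ be derived equivalent to $X$, and let $n$ be unmixed. There are elliptic fibrations on $X$ and $Y$, positive integers $a,a'$ prime to $n$, and an isomorphism of surfaces over $k$
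\[
\Jac^a(X)\simeq\Jac^{a'}(Y).
\]
\end{theorem}

The isomorphism need not respect the fibrations, and the Jacobians need not be coprime ones. So Theorem \ref{thm:jac} does not by itself give a map between $X$ and $Y$. Our main result is that it nevertheless controls their local points, together with the values of Brauer classes on them. For a Brauer class $\gamma$ over a local field write $\e(\gamma)=\exp(2\pi i\inv\gamma)$.

\begin{theorem}\label{thm:BM}
Let $X,Y,n$ be as in Theorem \ref{thm:jac}, with $k$ a number field. There are non-zero $2$-forms $\omega_X,\omega_Y$ over $k$ and an isomorphism $\Br(X)[n]\simeq\Br(Y)[n]$, $\beta\mapsto\beta'$, such that for every $\beta$ and every place $v$
\begin{equation}\label{eq:main}
\int_{X(k_v)}\e(\beta(x))\,|\omega_X|_v=\int_{Y(k_v)}\e(\beta'(y))\,|\omega_Y|_v .
\end{equation}
Consequently $X(\A_k)^{\Br(X)[n]}\ne\emptyset$ if and only if $Y(\A_k)^{\Br(Y)[n]}\neq\emptyset$. In particular, for every prime $\ell$,
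\[
X(\A_k)^{\Br(X)[\ell^\infty]}\neq\emptyset\iff Y(\A_k)^{\Br(Y)[\ell^\infty]}\neq\emptyset .
\]
\end{theorem}

The identity \eqref{eq:main} includes the real places, the places of bad reduction and the places dividing $n$.

To prove it, we express both sides as one integral over the common Jacobian $Z$. The surface $Z$ is generically a moduli space of sheaves on $X$, and also on $Y$. We show that the two obstructions to a universal sheaf agree up to a sign and a constant, and we integrate this class along the two fibrations of $Z$ using Tate duality. The fibrewise use of Tate duality is an idea of Groechenig, Wyss and Ziegler \cite{GWZ20}. Multiplication maps were used to separate primary parts of the Brauer group in \cite{CV18,Nak19}. The factorization $m=m_+m_-$ extends to all ranks the prime by prime choice of a Lagrangian subgroup in \cite{MS24}.

The main difficulty comes from reducible fibres whose components are permuted by $\Gamma$. There may then be no generic polarization over $k$, Mukai's isometry onto $H^2(Z)$ may fail to be equivariant, and the obstruction class may be ramified. So descent by the Torelli theorem, as used in \cite{HT17}, does not apply directly. We show that these defects are confined to a configuration of $(-2)$-curves which is determined by the Mukai lattice.

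\subsection*{Applications}
When every integer is unmixed, we obtain statements on rational points.

\begin{theorem}\label{thm:points}
Let $X$ be an elliptic K3 surface over $k$ and let $Y$ be derived equivalent to $X$. Suppose that $m_+=1$ or $m_-=1$, as is the case when $m$ is $1$ or a prime power.
\begin{enumerate}
\item[(i)] There are dominant rational maps $X\dashrightarrow Y$ and $Y\dashrightarrow X$ over $k$.
\item[(ii)] $X(k)$ is non-empty, respectively Zariski dense, if and only if $Y(k)$ is.
\item[(iii)] If $k$ is a number field, $X(k)$ is dense in $X(\A_k)^{\Br}$ if and only if $Y(k)$ is dense in $Y(\A_k)^{\Br}$.
\end{enumerate}
\end{theorem}

This applies to every elliptic K3 surface with a divisor of square $-2,2,4,6,8$ or $10$, for instance to every elliptic quartic. By Meyer's theorem $X$ is elliptic whenever $\Lambda_X$ has rank at least $5$. Part (iii) says that Skorobogatov's conjecture \cite{Sko09} holds for $X$ if and only if it holds for $Y$.

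We do not answer Question \ref{q} in full. We prove nothing for K3 surfaces without a genus one fibration over $k$, and nothing about the obstruction from Brauer classes whose order is not unmixed.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} sets up the Mukai lattice over $k$. In Section \ref{sec:iso} we find the Mukai vector of the common Jacobian. Section \ref{sec:jac} compares the two Jacobians and their obstruction classes, and proves Theorem \ref{thm:jac}. Section \ref{sec:arith} contains the proofs of Theorems \ref{thm:BM} and \ref{thm:points}.

\section{Preliminary results}\label{sec:prelim}

\subsection{K3 surfaces}
Our general reference is \cite{Huy16}. A bar denotes base change to $\ol k\subset\CC$, and cohomology with coefficients in $\Z$ or $\Q$ is that of the complex points. We use the Torelli theorem in the following form: a Hodge isometry between the second cohomology lattices of two K3 surfaces which takes some ample class to an ample class is induced by a unique isomorphism. For surfaces over $k$, this isomorphism is defined over $\ol k$.

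The base of an elliptic fibration $X\to B$ is a smooth conic. The class $F\in\Lambda_X$ of a geometric fibre is primitive, nef and isotropic. Conversely, each such class defines a $\Gamma$-invariant pencil, and hence an elliptic fibration over $k$. We call these classes \emph{fibre classes}.

\subsection{The Mukai lattice}
Let $\wH(X)=\Z\oplus H^2(X,\Z)\oplus\Z$, with its weight two Hodge structure and the pairing
\[
\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's .
\]
The group $\Gamma$ acts on $\wH(X)\otimes\hZ=\hZ\oplus H^2_{\text{\'et}}(\ol X,\hZ(1))\oplus\hZ$.

\begin{definition}
An isometry $\wH(X)\to\wH(Y)$ is admissible if it preserves the Hodge structures and is $\Gamma$-equivariant after tensoring with $\hZ$.
\end{definition}

A $k$-linear derived equivalence induces an admissible isometry \cite{Muk87,Orl97}, \cite[\S1]{HT17}. This is all that we use about it. The following isometries of $\wH(X)$ are admissible: $-1$, the swap $\tau(r,c,s)=(s,c,r)$, and
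\[
e^D(r,c,s)=(r,\ c+rD,\ s+c\cdot D+rD^2/2),\qquad D\in\Lambda_X .
\]

Put $N(X)=\Z\oplus\Pic(\ol X)\oplus\Z$ and $N_0(X)=N(X)^\Gamma=\Z\oplus\Lambda_X\oplus\Z$. Let $\pr\colon N(X)\to N_0(X)_\Q$ be the orthogonal projection, that is, the average over $\Gamma$. A \emph{root} is an algebraic class of square $-2$. The kernel of $\pr$ consists of divisor classes orthogonal to an ample class, so it is negative definite and contains no roots.

\begin{lemma}\label{lem:refl}
Let $\delta\in N(X)$ be a root with $\pr(\delta)^2<0$. The reflection of $N_0(X)_\Q$ in $\pr(\delta)$ is induced by an admissible isometry of $\wH(X)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of roots whose projection lies in $\Q\pr(\delta)$. It lies in a negative definite space, so it is a finite root system. It is $\Gamma$-stable, and its span contains $\pr(\delta)$. No root has zero projection, so $\pr(\delta)$ lies in an open Weyl chamber of $\Sigma$, and this chamber is $\Gamma$-stable. Let $g$ be the element of the Weyl group which takes this chamber to its negative. Being unique, $g$ commutes with $\Gamma$, and so is admissible. It preserves the line $\Q\pr(\delta)$ of invariants in the span of $\Sigma$, acts on it by $-1$, and is the identity on $\Sigma^\perp$.
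\end{proof}

\section{Isotropic Mukai vectors}\label{sec:iso}

\begin{definition}
A Jacobian vector of degree $a$ on $X$ is a vector $(0,bF,a)$, where $F$ is a fibre class and $a,b$ are coprime positive integers.
\end{definition}

\begin{lemma}\label{lem:normal}
Let $w=(0,D,a)\in N_0(X)$ be primitive and isotropic, with $D\ne0$. Suppose that the ideal $\langle w,N_0(X)\rangle\subset\Z$ is prime to $n$. Then an admissible isometry takes $w$ to a Jacobian vector of degree prime to $n$.
\end{lemma}

\begin{proof}
Let $H\in\Lambda_X$ be ample. Changing the sign, we may assume $H\cdot D>0$. If $D$ is not nef, then $D\cdot C<0$ for some $(-2)$-curve $C\subset\ol X$. As $H\cdot C>0$, the Hodge index theorem gives $\pr(C)^2<0$. The reflection in $\pr(C)$ lowers the positive integer $H\cdot D$. By Lemma \ref{lem:refl} and induction, we may therefore assume that $D=bF$ with $F$ a fibre class and $b>0$.

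The isometry $e^{D'}$ replaces $a$ by $a+bF\cdot D'$. The ideal generated by $a$ and $bF\cdot\Lambda_X$ is prime to $n$. So we can make $a$ positive and prime to $n$. Finally $\gcd(a,b)=1$, because $w$ is primitive.
\end{proof}

Now let $\varphi\colon\wH(X)\to\wH(Y)$ be admissible, and put $u=\varphi^{-1}(0,0,1)=(r,c,s)\in N_0(X)$. Then $c^2=2rs$ and $\langle u,N_0(X)\rangle=\Z$. The second condition says that $r$, $s$ and $c\cdot\Lambda_X$ generate the unit ideal. All intersection numbers in $\Lambda_X$ are divisible by $m$. Hence $m$ divides $rs$ and $\gcd(m,r,s)=1$, which gives the coprime factorization $m=m_+m_-$ of the introduction.

\begin{proposition}\label{prop:vector}
Suppose that $X$ is elliptic and $n$ is unmixed. There is an admissible isometry $\wH(X)\to\wH(Y)$ which takes a Jacobian vector on $X$ to a Jacobian vector on $Y$, both of degree prime to $n$.
\end{proposition}

\begin{proof}
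We modify $u$ by precomposing $\varphi$ with admissible isometries. Multiplying $n$ by a prime not dividing $m$, we may assume $n>1$. Applying $\tau$ if necessary, we may assume that $n$ is prime to $m_-$.

We first make $s$ prime to $n$. By the Chinese remainder theorem, it suffices to find for each prime $\ell\mid n$ a class $D\in\Lambda_X$ for which $s_D=s+c\cdot D+rD^2/2$ is prime to $\ell$. If $\ell\nmid s$, take $D=0$. If $\ell$ divides $r$ and $s$, take $D$ with $\ell\nmid c\cdot D$. If $\ell\mid s$ and $\ell\nmid r$, then $\ell\nmid m$, so there is $D_0\in\Lambda_X$ with $\ell\nmid D_0^2/2$. Take $D$ with $c+rD\equiv D_0\pmod{\ell\Lambda_X}$. Then $rs_D=(c+rD)^2/2$ is prime to $\ell$.

Fix a fibre class $F$ and an ample class $H$ in $\Lambda_X$. The isometry $\tau e^D\tau$ preserves $s$ and replaces $c$ by $c+sD$. So for any $j$ we can arrange that $c\equiv n^jH\pmod{n^{3j}\Lambda_X}$. Then
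\[
F\cdot c\equiv n^jF\cdot H,\qquad rs\equiv n^{2j}H^2/2\pmod{n^{3j}} .
\]
For large $j$ it follows that $\operatorname{ord}_\ell(F\cdot c)<\operatorname{ord}_\ell(r)<\infty$ for every $\ell\mid n$.

Let $w$ be a primitive vector proportional to $(0,rF,F\cdot c)$. It is isotropic and orthogonal to $u$. Its last coordinate is prime to $n$, hence so is $\langle w,N_0(X)\rangle$. The vector $\varphi(w)$ has rank zero, because it is orthogonal to $\varphi(u)=(0,0,1)$. It is not proportional to $(0,0,1)$, because $r\neq0$. Now apply Lemma \ref{lem:normal} to $w$ on $X$ and to $\varphi(w)$ on $Y$.
\end{proof}

\section{Jacobians}\label{sec:jac}

\subsection{Multiplication maps}
Let $X\to B$ be an elliptic K3 surface with generic fibre $C$, and let $a>0$. We write $C_a=\Pic^a_C$ for the degree $a$ component of the Picard scheme. If $\xi$ is the class of the torsor $C$, then $C_a$ has class $a\xi$. The Jacobian $Z=\Jac^a(X)\to B$ is the relatively minimal model of $C_a$; it is a K3 surface over $k$. The map $x\mapsto a[x]$ from $C$ to $C_a$ is \'etale of degree $a^2$. It defines a dominant rational map
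\[
\mu\colon X\dashrightarrow Z,
\]
which is regular on the smooth fibres.

\begin{lemma}\label{lem:Br}
If $n$ is prime to $a$, then $\mu^*\colon\Br(Z)[n]\to\Br(X)[n]$ is an isomorphism.
\end{lemma}

\begin{proof}
On the geometric cohomology of the two curves, $\mu^*$ acts as $1,a,a^2$ in degrees $0,1,2$. By the Hochschild--Serre spectral sequence, $H^2(C_a,\Z/n(1))\to H^2(C,\Z/n(1))$ is bijective. By the Kummer sequence, $\Br(C_a)[n]\to\Br(C)[n]$ is surjective. Its composition with corestriction is multiplication by $a^2$. So it is bijective, and its inverse is a multiple of corestriction. Finally, $\Br(X)$ and $\Br(Z)$ are the unramified Brauer groups of the function fields, and restriction and corestriction preserve unramified classes \cite{CTS21}.
\end{proof}

\subsection{Jacobians as moduli spaces}\label{ssec:moduli}
Fix a Jacobian vector $w=(0,bF,a)$ on $X$, and put $Z=\Jac^a(X)$. Let
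\[
L=w^\perp/\Z w,\qquad L_0=(w^\perp\cap N_0(X))/\Z w ,
\]
where $w^\perp$ is taken in $\wH(X)$. The lattice $L_0$ is hyperbolic. Let $R\subset L$ be the negative definite lattice spanned by the roots of $L$ orthogonal to $L_0$. These lattices are preserved by admissible isometries which respect $\pm w$.

A sheaf of class $w$ on $\ol X$ is supported in fibres. For $x=(0,D,\chi)$ put $\eta(x)=aD-b\chi F$. The linear map $\eta$ commutes with $\Gamma$ and has kernel $\Q w$. A sheaf of class $x$ has the same slope as $w$ for an ample class $H$ exactly when $H\cdot\eta(x)=0$. The \emph{walls} are the hyperplanes $\eta(x)^\perp$, where $D$ and $bF-D$ are effective and non-zero. They are locally finite in the ample cone of $\ol X$. Choose an ample $H\in\Lambda_X$ which lies only on those walls that contain all of $\Lambda_X$.

Let $U$ be the moduli space over $k$ of geometrically $H$-stable sheaves of class $w$ \cite{HL10}. Such a sheaf supported on a smooth fibre is a stable bundle of rank $b$ and degree $a$ on that fibre. By Atiyah's theorem \cite{Ati57}, the determinant identifies this part of $U$ with the relative $\Pic^a$ of the smooth fibres.

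Let $H'$ be a rational class near $H$ on no wall. By Mukai's theorem, the moduli space $M_{H'}(w)$ over $\ol k$ is a K3 surface, and the Mukai map is a Hodge isometry from $L$ onto its second cohomology; see \cite{Muk87} and \cite[Theorem 3.6]{BM14}. This surface contains $\ol U$ and is birational to $\ol Z$, so we identify it with $\ol Z$. Thus $U$ is an open subset of $Z$, defined over $k$, and we have Hodge isometries
\[
\theta_{H'}\colon L\to H^2(Z,\Z).
\]
The irreducible curves in $\ol Z\setminus\ol U$ will be called \emph{boundary curves}.

\begin{lemma}\label{lem:curves}
Let $H_0$ be a rational ample class in the closure of the chamber of $H'$. The stable factors of strictly $H_0$-semistable sheaves of class $w$ are finite in number, and their classes $\delta_i$ are roots. If $G\subset M_{H'}(w)$ is an irreducible curve of strictly $H_0$-semistable sheaves, then $\theta_{H'}^{-1}[G]$ lies in the $\Q$-span of the $\delta_i$ in $L_\Q$.
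\end{lemma}

\begin{proof}
A stable factor has class $(0,D,\chi)$ with $D$ supported in fibres, so $-2\le D^2\le0$. If $D^2=0$, then $D$ is proportional to $F$. Equality of slopes then makes the class proportional to $w$, which is impossible as $w$ is primitive. So the class is a root. Only finitely many $D$ occur, $D$ determines $\chi$, and a root is the class of at most one stable sheaf. Call these sheaves $S_i$.

By Tsen's theorem there is a family $\mathcal E$ over the normalization $\widetilde G$. Some $S_i$ maps non-trivially to its generic member. After twisting by a line bundle $M$ on $\widetilde G$, we get a map $S_i\boxtimes M\to\mathcal E$ which is non-zero, hence injective, on every member. Its cokernel is again a flat family of semistable sheaves of the same slope. By induction, $\mathcal E$ has a filtration with quotients of the form $S_i\boxtimes M$. Therefore $\theta_{H'}(x)$ has degree zero on $G$ whenever $x$ is orthogonal to all $\delta_i$.
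\end{proof}

Fix one $H'$, and write $\theta=\theta_{H'}$.

\begin{proposition}\label{prop:theta}
The boundary curves are $(-2)$-curves, and their classes form a basis of $\theta(R)$. Let $W$ be the group generated by their reflections. Then:
\begin{enumerate}
\item[(i)] $\sigma\theta\sigma^{-1}\in W\theta$ on $L\otimes\hZ$, for every $\sigma\in\Gamma$;
\item[(ii)] there is $h\in(L_0)_\Q$ with $h^2>0$ such that $\theta(h)$ has positive degree on every irreducible curve other than the boundary curves.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:curves} with $H_0=H$. By the choice of $H$, each $\eta(\delta_i)$ is orthogonal to $\Lambda_X$. Hence $\eta(\pr\delta_i)=0$, so $\pr\delta_i\in\Q w$, and the image of $\delta_i$ lies in $R$. The boundary curves $G_j$ thus have classes in the negative definite space $\theta(R)_\Q$. So they are linearly independent $(-2)$-curves, and their classes lie in $\theta(R)$.

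(i) We have $\sigma\theta_{H'}\sigma^{-1}=\theta_{\sigma H'}$, and $\sigma H'$ is also near $H$. It therefore suffices to compare the maps $\theta_\pm$ of two chambers around $H$ which meet along a wall. Take $H_0$ near $H$, on this wall and on no other. The classes $\eta(\delta_i)$ for $H_0$ are all proportional, so the $\delta_i$ span at most a line in $L_\Q$, and this line is negative. Two distinct irreducible curves cannot have proportional classes of negative square. By Lemma \ref{lem:curves}, the complement of the $H_0$-stable locus contains at most one curve $G$, which is a boundary curve.

The maps $\theta_\pm$ agree after restriction to the rational cohomology of the $H_0$-stable locus. Hence $\theta_+\theta_-^{-1}-1$ takes values in $\Q[G]$, and vanishes if there is no such curve. An isometry with this property fixes $[G]^\perp$, so it is the identity or the reflection in $G$.

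(ii) Let $A$ be an ample class on $Z$ over $k$, and let $A'=A+\sum n_jG_j$ be its projection to the orthogonal complement of the $G_j$. By negative definiteness, $n_j\ge0$. So $A'$ has positive square and is positive on all other curves. It is fixed by $\Gamma$ and by $W$. By (i), the algebraic class $h=\theta^{-1}(A')$ is fixed by $\Gamma$, so it lies in $(L_0)_\Q$.

Finally, a root of $\theta(R)$ is effective up to sign and is orthogonal to $A'$. So it is an integral combination of the $G_j$.
\end{proof}

\subsection{The obstruction class}\label{ssec:obs}
Let $\alpha\in\Br(U)$ be the obstruction to a universal sheaf. Up to sign, it is the class of the Severi--Brauer scheme $\pi\colon P\to U$ whose fibre at a sheaf is the projective space of sections of a fixed high twist of that sheaf. There is an untwisted family $\mathcal E$ on $X\times P$, which on each geometric fibre of $\pi$ is a constant family twisted by $\mathcal O(1)$.

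Let $q,p$ be the projections of $X\times P$ to $X$ and $P$, and write $c_1(\mathcal E)=q^*(bF)+p^*A$ with $A\in\Pic(\ol P)^\Gamma$. Define $\lambda\colon\wH(X)\to H^2(P,\Z)$ by
\[
\lambda(r,D,s)=r\,c_1(Rp_*\mathcal E)+p_*\bigl(q^*D\cdot c_2(\mathcal E)\bigr)+(s-r-bF\cdot D)\,A .
\]
Rationally, this is the degree two part of $p_*\bigl(q^*((r,-D,s)\sqrt{\mathrm{td}_X})\cdot\operatorname{ch}\mathcal E\bigr)$, which is the formula defining the Mukai map. We use the integral expression because $H^2(P,\Z)$ may have torsion. It has the following properties.
\begin{enumerate}
\item[(a)] $\lambda\otimes\hZ$ is $\Gamma$-equivariant, and $\lambda(1,0,0)$ is the class of a line bundle on $\ol P$.
\item[(b)] $\lambda(x)$ has degree $-\langle x,w\rangle$ on the fibres of $\pi$.
\item[(c)] $\lambda(x)=\pi^*(\theta(x)|_U)$ for $x\in w^\perp$.
\end{enumerate}
The first two follow from the formulas. For (c), extend $\ol P$ and $\mathcal E$ over $M_{H'}(w)$. The extended space is simply connected, so its $H^2$ is torsion-free, and there the identity is the definition of $\theta$.

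\subsection{Comparison of two Jacobians}

\begin{theorem}\label{thm:compare}
Suppose that an admissible isometry $\varphi\colon\wH(X)\to\wH(Y)$ takes a Jacobian vector $w_X$ to a Jacobian vector $w_Y$. Let $Z_X,Z_Y$ be the corresponding Jacobians and $\alpha_X,\alpha_Y$ the obstruction classes. Then there are an isomorphism $\psi\colon Z_X\to Z_Y$ over $k$ and a class $\gamma\in\Br(k)$ such that
\[
\alpha_X=\pm\psi^*\alpha_Y+\gamma\quad\text{in }\Br(k(Z_X)).
\]
\end{theorem}

\begin{proof}
We attach subscripts $X,Y$ to the objects of \S\ref{ssec:moduli} and \S\ref{ssec:obs}. The isometry $\varphi$ identifies $L_X,L_{0,X},R_X$ with $L_Y,L_{0,Y},R_Y$.

\emph{Step 1: the choice of $\varphi$.} Replacing $\varphi$ by $-\varphi$ if necessary, we may assume that $h_X$ and $\varphi^{-1}h_Y$ lie in the same component of the positive cone of $(L_{0,X})_\R$. Now $\varphi(w_X)=\pm w_Y$. The roots of $L_X$ outside $R_X$ cut this component by a locally finite set of hyperplanes. By Proposition \ref{prop:theta}(ii), neither class lies on one of them.

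If such a hyperplane meets the cone, lift its root to a root $\delta\in w_X^\perp\cap N(X)$. Then $\pr(\delta)$ is orthogonal to $w_X$ and has negative square. By Lemma \ref{lem:refl}, the reflection in the hyperplane is induced by an admissible isometry fixing $w_X$. These isometries preserve the set of hyperplanes, so they generate a group which is transitive on the chambers. We may thus assume that $h_X$ and $\varphi^{-1}h_Y$ lie in the same chamber.

\emph{Step 2: the isomorphism.} Put $g=\theta_Y\varphi\theta_X^{-1}$. The class $\theta_X(h_X)$ is nef and big. Its image under $g$ lies in the positive cone of $Z_Y$, is orthogonal to the boundary curves, and is positive on the other $(-2)$-curves. So the image of an ample class near $\theta_X(h_X)$ can be moved into the ample cone by an element of $W_Y$. By the Torelli theorem there is an isomorphism $\psi\colon\ol Z_X\to\ol Z_Y$ with $\psi_*\in W_Y\,g$. It matches the boundary curves, because it takes $\theta_X(R_X)$ to $\theta_Y(R_Y)$.

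Let $\sigma\in\Gamma$. Proposition \ref{prop:theta}(i) and the equivariance of $\varphi$ give $({}^\sigma\psi)_*\in W_Y\,\psi_*$. Both isometries preserve ample classes, and no non-trivial element of $W_Y$ does. Hence ${}^\sigma\psi=\psi$, and $\psi$ is defined over $k$.

\emph{Step 3: the obstruction classes.} Identify $Z_X$ with $Z_Y$, and put $V=U_X\cap U_Y$. The curves in the complement of $\ol V$ are linearly independent, so $\ol V$ has only constant units. The group $W_Y$ changes a class by an integral combination of these curves. Hence
\begin{equation}\label{eq:agree}
\theta_X(x)|_V=\theta_Y(\varphi x)|_V\quad\text{in }H^2(V,\Z),\qquad x\in w_X^\perp .
\end{equation}

Let $T$ be the fibre product of $P_X$ and $P_Y$ over $V$. By (c) and \eqref{eq:agree}, the homomorphism $\lambda_X-\lambda_Y\varphi\colon\wH(X)\to H^2(T,\Z)$ vanishes on $w_X^\perp$. Since $w_X$ is primitive in a unimodular lattice, there is a unique $\kappa\in H^2(T,\Z)$ with
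\[
\lambda_X(x)-\lambda_Y(\varphi x)=\langle x,w_X\rangle\,\kappa\quad\text{for all }x .
\]
By (a), the image of $\kappa$ in $H^2_{\text{\'et}}(\ol T,\hZ(1))$ is fixed by $\Gamma$, and $a\kappa$ is the class of a line bundle, where $a$ is the degree of $w_X$. By (b), $\kappa$ has bidegree $(\pm1,\pm1)$ on the fibres of $T\to V$.

The Kummer sequence shows that a line bundle whose class is divisible by $a$ is an $a$-th power, and that torsion classes in $H^2(T,\Z)$ come from line bundles. So $\kappa$ is the class of some $M\in\Pic(\ol T)$. The group $\Pic(\ol T)$ is finitely generated, so it injects into $H^2_{\text{\'et}}(\ol T,\hZ(1))$. Hence $M$ is fixed by $\Gamma$.

As $\ol T$ has only constant units, the obstruction to descending $M$ to $T$ lies in $\Br(k)$. The generic fibre of $T\to V$ is a product of two Severi--Brauer varieties. On it, the obstruction to descending a class of bidegree $(\pm1,\pm1)$ is $\pm\alpha_X\pm\alpha_Y$. So this class, for a suitable choice of signs, comes from $\Br(k)$.
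\end{proof}

Theorem \ref{thm:jac} follows from Proposition \ref{prop:vector} and Theorem \ref{thm:compare}.

\section{Derived equivalent K3s and rational points}\label{sec:arith}

\subsection{Integration along the fibres}
Let $K$ be a local field of characteristic zero, possibly archimedean. Let $C$ be a genus one curve over $K$, with Jacobian $E$ and class $\xi\in H^1(K,E)$. A non-zero invariant differential $\nu$ on $E$ gives a measure $|\nu|$ on the points of every $E$-torsor.

Let $\ob\in\Br(C_a)$ be the obstruction to a Poincar\'e bundle, where $a>0$. It is killed by $a$, since the direct image of the twisted Poincar\'e bundle has rank $a$. It vanishes if $C(K)\ne\emptyset$. We need three classical facts.
\begin{enumerate}
\item[(T1)] For $\zeta\in\Br(C_a)$ and $y\in C_a(K)$, the function $x\mapsto\e(\zeta(y+x)-\zeta(y))$ is a continuous character $\chi_\zeta$ of $E(K)$, independent of $y$. This holds because evaluation of $\zeta$ factors through divisor classes.
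\item[(T2)] Up to sign, $\chi_{\ob}$ is the Tate pairing with $\xi$ \cite{Lic68,Lic69}.
\item[(T3)] If $\xi\neq0$, its Tate pairing with $E(K)$ is non-trivial \cite[I.3.4, I.3.7]{Mil06}.
\end{enumerate}

\begin{lemma}\label{lem:fibre}
Let $n$ and $j$ be prime to $a$, and let $\zeta\in\Br(C_a)[n]$. With $\mu\colon C\to C_a$ as before,
\[
\int_{C(K)}\e(\mu^*\zeta)\,|\nu|=\int_{C_a(K)}\e(j\ob+\zeta)\,|\nu| .
\]
\end{lemma}

\begin{proof}
If $C_a(K)$ is empty, both sides vanish. Assume that it is not.

Suppose $\xi\ne0$. Then the left side is zero. By (T2) and (T3), $\chi_{\ob}$ is non-trivial, and its order divides $a$. As $j$ and the order of $\chi_\zeta$ are prime to $a$, the character $\chi_{\ob}^j\chi_\zeta$ is non-trivial. So the right side is zero as well.

Suppose $\xi=0$, and choose $x_0\in C(K)$. Then $\ob=0$, and the two sides are
\[
\e(\zeta(\mu x_0))\int_{E(K)}\chi_\zeta^{\,a}\,|\nu|
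\qquad\text{and}\qquad
\e(\zeta(\mu x_0))\int_{E(K)}\chi_\zeta\,|\nu| .
\]
They agree, since $\chi_\zeta^a$ is trivial exactly when $\chi_\zeta$ is.
\end{proof}

\begin{proposition}\label{prop:integral}
Let $k$ be a number field, and let $(0,bF,a)$ be a Jacobian vector on $X$ with $a$ prime to $n$. Let $Z$ be the Jacobian, $\alpha$ the obstruction class, and $\omega_Z$ a non-zero $2$-form on $Z$. Put $\omega_X=a^{-1}\mu^*\omega_Z$. For every $\zeta\in\Br(Z)[n]$, every place $v$ and either sign,
\[
\int_{X(k_v)}\e(\mu^*\zeta)\,|\omega_X|_v=\int_{Z(k_v)}\e(\pm\alpha+\zeta)\,|\omega_Z|_v .
\]
\end{proposition}

\begin{proof}
Curves have measure zero, so we may work over an open subset of $B$ with smooth fibres and an \'etale coordinate $z$. There $\omega_Z=dz\wedge\nu$ for a relative invariant differential $\nu$. Since $\mu^*\nu=a\nu$, we also have $\omega_X=dz\wedge\nu$.

On each fibre, the $\alpha$-twisted universal bundle has rank $b$. Its determinant is a twisted Poincar\'e bundle, and its direct image has rank $a$. Hence $b\alpha=\ob$ and $a\alpha=0$. So $\pm\alpha=j\ob$ with $j$ prime to $a$. The result follows from Lemma \ref{lem:fibre} and Fubini's theorem.
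\end{proof}

\subsection{The Brauer--Manin obstruction}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Proposition \ref{prop:vector} and Theorem \ref{thm:compare} give a common Jacobian $Z$, of degrees prime to $n$, with $\alpha_X=\pm\alpha_Y+\gamma$ and $\gamma\in\Br(k)$. Choose $\omega_Z$, and define $\omega_X,\omega_Y$ as in Proposition \ref{prop:integral}. By Lemma \ref{lem:Br}, the rule $\beta=\mu_X^*\zeta\mapsto\beta'=\mu_Y^*\zeta$ is an isomorphism $\Br(X)[n]\simeq\Br(Y)[n]$.

Apply Proposition \ref{prop:integral} to the two fibrations of $Z$. We get
\[
\int_{X(k_v)}\e(\beta)\,|\omega_X|_v=\e(\gamma_v)\int_{Y(k_v)}\e(\beta')\,|\omega_Y|_v ,
\]
where $\gamma_v$ is the image of $\gamma$ in $\Br(k_v)$. For $\beta=0$ the integrals are volumes, and they are positive exactly when there are local points. So either $X(k_v)$ and $Y(k_v)$ are both empty, or both are non-empty and $\e(\gamma_v)=1$. In each case \eqref{eq:main} follows.

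Let $\mathcal B\subset\Br(X)[n]$ be a finite subgroup, with image $\mathcal B'\subset\Br(Y)[n]$. Evaluation defines locally constant maps from $X(k_v)$ and $Y(k_v)$ to the finite group $\operatorname{Hom}(\mathcal B,\Q/\Z)$. By \eqref{eq:main}, the direct images of $|\omega_X|_v$ and $|\omega_Y|_v$ have the same Fourier transform, so they are equal. Non-empty open sets have positive measure, so the two maps have the same image. This holds at every place. Hence $X(\A_k)^{\mathcal B}$ is non-empty if and only if $Y(\A_k)^{\mathcal B'}$ is.

These sets are closed in the compact spaces $X(\A_k)$ and $Y(\A_k)$. Intersecting over all $\mathcal B$ gives the statement for $n$-torsion. Intersecting over the powers $n$ of $\ell$ gives the last statement.
\end{proof}

The cokernel $\Br(X)/\Br(k)$ is finite for a K3 surface over a number field \cite{SZ08}.

\begin{corollary}
In the setting of Theorem \ref{thm:BM}, suppose that the order of $\Br(X)/\Br(k)$ is unmixed. Then $X(\A_k)^{\Br}\neq\emptyset$ if and only if $Y(\A_k)^{\Br}\neq\emptyset$.
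\end{corollary}

\begin{proof}
For each prime $\ell$, Theorem \ref{thm:jac} and Lemma \ref{lem:Br} identify the $\ell$-primary parts of $\Br(X)$ and $\Br(Y)$, compatibly with constant classes. So the two cokernels have the same order. A suitable power $n$ of this order is unmixed, and both Brauer groups are generated by their $n$-torsion and by constants. Apply Theorem \ref{thm:BM}.
\end{proof}

\subsection{Rational points}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Since $N_0(X)\simeq N_0(Y)$, the lattices $\Lambda_X$ and $\Lambda_Y$ have the same absolute discriminant. It is unmixed, so Theorem \ref{thm:jac} gives $Z=\Jac^a(X)\simeq\Jac^{a'}(Y)$ with $a,a'$ prime to it. It suffices to prove the three statements for the pair $X,Z$, since the same argument applies to $Y,Z$.

Let $t$ be the positive generator of $F\cdot\Lambda_X$. The class $F/t$ has order $t$ in the discriminant group of $\Lambda_X$, so $a$ is prime to $t$. A class in $\Lambda_X$ of fibre degree $t$ gives a rational point of $C_t$, where $C$ is the generic fibre. So the class $\xi$ of $C$ is killed by $t$. If $a_1>0$ and $aa_1\equiv1\pmod t$, then $\Jac^{a_1}(Z)\simeq X$. This gives dominant maps in both directions and proves (i). Part (ii) follows, using the Lang--Nishimura theorem for the existence of points.

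For (iii), the roles of $X$ and $Z$ are symmetric, so assume that $X(k)$ is dense in $X(\A_k)^{\Br}$. By \cite{SZ08}, there is $n$ such that $\Br(X)$ is generated by $\Br(X)[n]$ and constants. Let $(z_v)\in Z(\A_k)^{\Br}$, and let $S$ be a finite set of places. Enlarge $S$ so that, for $v\notin S$, every class in $\Br(Z)$ is constant on $Z(k_v)$. For $v\in S$, move $z_v$ slightly so that it lies over a point of $B$ where both fibrations are smooth. Let $E_v$ be the Jacobian of these fibres.

Multiplication by a prime is surjective on $E_v(k_v)$ for all but finitely many primes. So we can choose a positive $a_2\equiv a\pmod t$, prime to $n$, such that multiplication by $a_2$ is surjective on $E_v(k_v)$ for all $v\in S$. Consider $\mu\colon X\dashrightarrow\Jac^{a_2}(X)\simeq Z$.

For $v\in S$, the class of the fibre of $X$ corresponding to $z_v$ is killed by $a$ and by $t$, so it is zero. By the choice of $a_2$, there is then $x_v\in X(k_v)$ with $\mu(x_v)=z_v$. For $v\notin S$, choose any $x_v\in X(k_v)$ on a smooth fibre; such points exist by the Lang--Nishimura theorem.

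The adelic point $(x_v)$ is orthogonal to $\mu^*\Br(Z)$, hence to $\Br(X)$ by Lemma \ref{lem:Br}. Approximate it by $x\in X(k)$. Then $\mu(x)\in Z(k)$ approximates $z_v$ for all $v\in S$.
\end{proof}

\begin{thebibliography}{AAFH21}
\bibitem[AAFH21]{AAFH21} N.~Addington, B.~Antieau, S.~Frei, K.~Honigs, \emph{Rational points and derived equivalence}, Compos. Math. 157 (2021).
\bibitem[ADPZ17]{ADPZ17} K.~Ascher, K.~Dasaratha, A.~Perry, R.~Zhou, \emph{Rational points on twisted K3 surfaces and derived equivalences}, in Brauer groups and obstruction problems, Progr. Math. 320 (2017).
\bibitem[Ati57]{Ati57} M.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).
\bibitem[BM14]{BM14} A.~Bayer, E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).
\bibitem[CTS21]{CTS21} J.-L.~Colliot-Th\'el\`ene, A.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.
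\bibitem[CV18]{CV18} B.~Creutz, B.~Viray, \emph{Degree and the Brauer--Manin obstruction}, Algebra Number Theory 12 (2018).
\bibitem[GWZ20]{GWZ20} M.~Groechenig, D.~Wyss, P.~Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020).
\bibitem[HT17]{HT17} B.~Hassett, Yu.~Tschinkel, \emph{Rational points on K3 surfaces and derived equivalence}, in Brauer groups and obstruction problems, Progr. Math. 320 (2017).
\bibitem[Huy16]{Huy16} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem[HL10]{HL10} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[Lic68]{Lic68} S.~Lichtenbaum, \emph{The period-index problem for elliptic curves}, Amer. J. Math. 90 (1968).
\bibitem[Lic69]{Lic69} S.~Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. 7 (1969).
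\bibitem[LO15]{LO15} M.~Lieblich, M.~Olsson, \emph{Fourier--Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem[MS24]{MS24} R.~Meinsma, E.~Shinder, \emph{Derived equivalence for elliptic K3 surfaces and Jacobians}, Int. Math. Res. Not. (2024).
\bibitem[Mil06]{Mil06} J.~Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.
\bibitem[Muk87]{Muk87} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in Vector bundles on algebraic varieties (Bombay, 1984), Tata Institute, 1987.
\bibitem[Nak19]{Nak19} M.~Nakahara, \emph{Index of fibrations and Brauer classes that never obstruct the Hasse principle}, Adv. Math. 348 (2019).
\bibitem[Orl97]{Orl97} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997).
\bibitem[Sko09]{Sko09} A.~Skorobogatov, \emph{Diagonal quartic surfaces}, Oberwolfach Report 33/2009.
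\bibitem[SZ08]{SZ08} A.~Skorobogatov, Yu.~Zarhin, \emph{A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces}, J. Algebraic Geom. 17 (2008).
\end{thebibliography}

\end{document}
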